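\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\sssec}{\subsubsection{}}
\newcommand{\on}{\operatorname}
\newcommand{\IndCoh}{\on{IndCoh}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\Coh}{\on{Coh}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Sing}{\on{Sing}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Tot}{\on{Tot}}
\newcommand{\Tw}{\on{Tw}}
\newcommand{\Cr}{\on{Cr}}
\newcommand{\Spr}{\on{Spr}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\pt}{\mathrm{pt}}
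\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\oblv}{\mathsf{oblv}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator*{\colim}{colim}

\title{Spectral gluing with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong spectral gluing theorem of Beraldo, which refines a theorem of Arinkin and Gaitsgory, writes $\IndCoh_\cN(\LS_G)$ as a limit of tempered categories indexed by pairs of parabolics. It concerns de Rham local systems in characteristic zero. We prove it over any regular ring of finite dimension, and for every quasi-smooth quotient stack of the kind found in geometric invariant theory. This includes Betti local systems over $\mathbb Z$, and $L$-parameters over $\mathbb Z_\ell$ for all groups and all $\ell\neq p$. We also glue the small category $\Coh_\cN$, which is a separate problem outside characteristic zero. For local systems we solve it for $\mathrm{GL}_n$ at all primes and for any group at all but finitely many primes. For general quotient stacks we show that it has a negative answer.
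\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a regular noetherian ring of finite Krull dimension, for instance a field, $\mathbb Z$ or $\mathbb Z_\ell$. Let $G$ be a split connected reductive group over $k$, with a split maximal torus and a Borel subgroup $\mathsf T\subseteq B$.

\sssec
Suppose first that $k$ is an algebraically closed field of characteristic zero, and let $\LS_G$ be the stack of de Rham local systems on a smooth complete curve. Arinkin and Gaitsgory \cite{AG2} embedded the category $\IndCoh_\cN(\LS_G)$ of sheaves with nilpotent singular support into a lax limit over the standard parabolics. Beraldo \cite{Be} determined the image. His \emph{strong spectral gluing theorem} is an equivalence
\begin{equation}\label{eq:beraldo}
\IndCoh_\cN(\LS_G)\;\simeq\;\lim_{[Q\subseteq P]}\IndCoh_0\big((\LS_G)^\wedge_{\LS_Q}\big)^{P\text{-temp}},
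\end{equation}
with the limit taken over twisted arrows of standard parabolics. The term $[Q\subseteq P]$ consists of the sheaves on the formal completion of $\LS_Q\to\LS_G$ that become quasi-coherent on the formal completion of $\LS_Q\to\LS_P$.

\sssec
The proof of \eqref{eq:beraldo} passes to D-modules on the scheme of singularities, and then studies Springer fibers by means of the Jacobson--Morozov theorem. Both steps use characteristic zero, and the second is specific to the adjoint representation. Nilpotent singular support is, however, also needed with integral and modular coefficients, notably in the categorical local Langlands conjecture of Fargues and Scholze \cite{FS}.

We show that \eqref{eq:beraldo} depends neither on the characteristic nor on the fact that the stack parametrizes local systems.

\subsection{Two small cases}

\sssec
Let $\LS_G$ be the stack of $L$-parameters over $\mathbb Z_\ell$ for $G=\mathrm{GL}_2$ and a local field of residue characteristic $p$. Our theorem says that, for every $\ell\ne p$,
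\[
\IndCoh_\cN(\LS_G)\simeq\QCoh(\LS_G)\underset{\QCoh((\LS_G)^\wedge_{\LS_B})}{\times}\IndCoh_0\big((\LS_G)^\wedge_{\LS_B}\big).
\]

\sssec
For other stacks, parabolics do not suffice as indices. Let $\Gm$ act on a plane $V$ with weights $1$ and $-1$, and put $Y=(\pt\times_V\pt)/\Gm$. The null cone $\cN\subseteq V^*$ is the union of two lines $\Lambda_\pm$, contracted to the origin by the positive and the negative cocharacters respectively. By Mayer--Vietoris,
\[
\IndCoh_\cN(Y)\simeq\IndCoh_{\Lambda_+}(Y)\times_{\QCoh(Y)}\IndCoh_{\Lambda_-}(Y).
\]
So the indices should be cones of cocharacters. For local systems, these cones are the faces of the dominant chamber.

\subsection{The general case}

\sssec
By a \emph{quasi-smooth GIT stack} we mean a quotient $Y=Z/G$, where $Z$ is a quasi-smooth derived $G$-scheme of finite type over $k$ whose classical truncation admits a $G$-invariant affine morphism to a scheme. For example, $Z$ may be affine, or a semistable locus.

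A cocharacter $\lambda$ has an attractor $Z_\lambda\subseteq Z$. It also defines the subset $\Lambda_\lambda\subseteq\Sing(Z)$ of points that flow to the zero section. The \emph{nilpotent cone} is $\cN=\bigcup_\lambda G\cdot\Lambda_\lambda$. One can always cut the dominant chamber into finitely many cones on which $\Lambda_\lambda$ and the parabolic $P_\lambda$ are constant. This gives an \emph{adapted fan} $\Sigma$ (Section \ref{ssec:fans}). For $\lambda\in c\in\Sigma$, the stack $Y_c=Z_\lambda/P_\lambda$ takes the place of $\LS_P$. The relation $c\le d$, meaning that $c$ lies in the closure of $d$, takes the place of $P\supseteq Q$.

Here is a first version of the main result; the precise one is Theorem \ref{thm:main}.

\begin{thm}[Spectral gluing over any base]\label{thm:A}
For every quasi-smooth GIT stack $Y$ over $k$ and every adapted fan $\Sigma$, the gluing functor is an equivalence
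\[
\IndCoh_\cN(Y)\xrightarrow{\ \simeq\ }\lim_{[c\le d]\in\Tw(\Sigma)^{\rm op}}\IndCoh_0(Y^\wedge_{Y_d})^{c\text{\rm-temp}}.
\]
\end{thm}

The theorem of \cite{Be} is the de Rham case. The following cases are obtained in the same way in Section \ref{ssec:LS}.

\begin{cor}\label{cor:LS}
The equivalence \eqref{eq:beraldo} holds for Betti local systems on a closed oriented surface, over any $k$. It holds for the stack of $L$-parameters of any quasi-split group over a nonarchimedean local field of residue characteristic $p$, whenever $k$ is a $\mathbb Z_\ell$-algebra with $\ell\neq p$. In the latter case the indices are the Galois-stable standard parabolics.
\end{cor}

\subsection{Coherent sheaves}

\sssec
As in \cite{AG2,Be}, we define $\IndCoh$ on a stack by smooth descent. Outside characteristic zero, $G$ can have infinite cohomological dimension, and coherent complexes need not be compact in $\IndCoh(Y)$. Thus Theorem \ref{thm:A} does not formally yield a gluing of the small category $\Coh_\cN(Y)$, which is the one that appears in \cite{FS}.

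We treat this category for \emph{admissible} primes (Section \ref{sssec:adm}). Every prime is admissible for $\mathrm{GL}_n$. For any $L$-group all but finitely many primes are, and the exceptions do not depend on the surface or on the size of the residue field.

\begin{thm}[Coherent gluing]\label{thm:B}
Let $\ell$ be admissible, and let $k$ be a field or a discrete valuation ring over $\mathbb Z_\ell$. Let $\LS_G$ be either stack of Corollary \ref{cor:LS}, and consider coherent complexes with quasi-compact support.
\begin{enumerate}
\item $\Coh_\cN(\LS_G)$ is the colimit, over $[Q\subseteq P]$, of explicit small subcategories of the terms of \eqref{eq:beraldo}, generated by objects induced from perfect complexes.
\item $\Coh_\cN(\LS_G)$ is generated under shifts, cones and retracts by the Eisenstein series of perfect complexes on the stacks $\LS_M$ of the Levi subgroups $M\subseteq G$.
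\end{enumerate}
\end{thm}

This is deduced from a criterion for quotient stacks, Theorem \ref{thm:coh}. Some hypothesis is necessary there: in each positive characteristic we give a quasi-smooth GIT stack for which both assertions fail (Proposition \ref{prop:counter}). We do not decide whether Theorem \ref{thm:B} holds at the non-admissible primes.

\subsection{The method and earlier work}

\sssec
The glued category is due to \cite{Be}. The plan of localizing over $\Sing(Z)$ and reducing to the contractibility of glued Springer fibers comes from \cite{AG2,Be}, as does the use of excision. We carry out each step differently.

D-modules are replaced by crystals defined through \v Cech nerves of flag varieties. The fiberwise criterion is replaced by a criterion at generic points, proved by the dimension induction of Brown--Gersten and Voevodsky \cite{Vo}; this criterion can be applied equivariantly. Finally, the Weyl group combinatorics is replaced by convexity: the cocharacters that destabilize a point form a convex subset of the building. This fact underlies the theory of instability \cite{MFK,Ke,HL}.

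\sssec
In characteristic zero, generation by Eisenstein series goes back to \cite[Section 13]{AG1}; for $L$-parameters see \cite{Zh,BMK}. Over $\mathbb C$, Bu, P\u adurariu and Toda \cite{BPT} consider the nilpotent cone of a stack with a good moduli space. Under a symmetry hypothesis, they decompose $\Coh_\cN$ semiorthogonally into window categories. Their pieces are defined by weights, whereas ours are defined by temperedness.

\subsection{Organization of the paper}
Section \ref{sec:zero} sets up supports and crystals on a derived zero locus. Section \ref{sec:glue} defines the glued category and states the main theorem. Section \ref{sec:micro} reduces the theorem to a microlocal statement, whose proof is completed in Section \ref{sec:convex}. Section \ref{sec:coh} deals with coherent sheaves.

\section{Derived zero loci}\label{sec:zero}

Categories are $\infty$-categories, functors are derived, and schemes are of finite type over $k$. For a derived scheme, $\IndCoh(Z)=\Ind(\Coh(Z))$. For a quotient stack, $\IndCoh(Z/G)=\Tot\IndCoh(Z\times G^\bullet)$; the category $\Ind(\Coh(Z/G))$ is always written in full. Cocomplete categories are generated under shifts and colimits, and small ones under shifts, cones and retracts.

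\subsection{The Koszul action}

\sssec
Let $G'$ be either $G$ or the trivial group. A \emph{$G'$-presentation} of $Z$ exhibits it as the derived zero locus of an invariant section $s$ of an equivariant vector bundle $V$ on a smooth affine $G'$-scheme $U$. Zariski locally, every quasi-smooth scheme has a presentation with $G'=1$. The case $G'=G$ is needed only in Section \ref{sec:coh}.

Fix a presentation. The group $H=G'\times\Gm$ acts on $V^*=\Spec\Sym V$, with $\Gm$ scaling the fibers. The scheme of singularities $\Sing(Z)$ is closed in $V^*$. For a smooth projective $G'$-scheme $F$, possibly disconnected, put
\[
A(F)=\Ind\big(\Coh((V^*\times F)/H)\big),\qquad D(F)=\Ind\big(\Coh((Z\times F)/G')\big).
\]
As $V^*\times F$ is regular, $A(F)$ is symmetric monoidal. An equivariant map $f\colon F'\to F$ is proper and a local complete intersection. Hence $f^*$, $f_*$ and $f^!=\omega_f\otimes f^*$ preserve coherence. They define continuous adjoint functors $f^*\dashv f_*\dashv f^!$, which satisfy base change in Tor-independent squares.

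\begin{prop}\label{prop:action}
There is an action $\star$ of $A(F)$ on $D(F)$, preserving compact objects, with the following properties.
\begin{enumerate}
\item Complexes pulled back from $(U\times F)/G'$ act by tensor product, and their twists by characters of $\Gm$ generate $A(F)$. The basic twist acts as $[2]$, and sections of $V$ act as the usual cohomology operators $\cF\to\cF[2]$.
\item We have $f^*(\cK\star\cF)\simeq f^*\cK\star f^*\cF$, and the projection formulas
\[
f_*(f^*\cK\star\cF)\simeq\cK\star f_*\cF,\qquad f_*(\cK\star f^*\cF)\simeq f_*\cK\star\cF.
\]
\end{enumerate}
The same holds with $U\times F'\to U\times F$ replaced by any projective map of regular $G'$-schemes over $U$.
\end{prop}

\begin{proof}
This is classical Koszul duality; we recall it to show that the characteristic plays no role. Let $\Spec R$ be smooth over $(U\times F)/G'$. Let $L=\bigwedge(V^\vee[1])$, a Hopf algebra over $R$ with $V^\vee$ primitive. The Koszul algebra of $s$ is the same graded algebra, with differential $s$. Given a dg $L$-module $N$ and a dg module $\cF$ over the Koszul algebra, let $\epsilon\in V^\vee$ act on $N\otimes_R\cF$ by $\epsilon\otimes1+1\otimes\epsilon$. The result is a dg module over the Koszul algebra, coherent if $N$ and $\cF$ are. So coherent $L$-modules with an auxiliary grading act on coherent sheaves on the zero locus.

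Consider the functor $N\mapsto N\otimes_R\Sym(V[-2])$, with differential twisted by the canonical element of $V^\vee\otimes V$. It is symmetric monoidal. It is an equivalence from graded coherent $L$-modules to graded perfect $\Sym(V[-2])$-modules, because twists of the unit generate both sides and $\Ext_L(R,R)=\Sym(V[-2])$. Shifting weight $n$ by $2n$ identifies the target with graded coherent complexes on $V^*$.

All of this is natural in $R$, so we may take the limit over $R$ and ind-complete. This gives the action, assertion (1) and the formula for $f^*$; the generation in (1) comes from the weight filtration of $N$. Adjunction provides the maps in the projection formulas. By (1), we may check that they are isomorphisms when $\cK$ is a pullback, in which case they are the usual projection formulas.
\end{proof}

\subsection{Singular support}

\sssec
Let $\Lambda\subseteq V^*\times F$ be closed and $H$-stable, with ideal $J$. Put
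\[
e_\Lambda=\colim_n\mathcal Hom(\cO/J^n,\cO)\in A(F),\qquad\Gamma_\Lambda=e_\Lambda\star(-).
\]
The terms of this colimit have Tor-amplitude $\ge0$. Hence tensor products and pullbacks of such objects are bounded below, and so are their products with coherent complexes. On bounded below objects, $\Ind(\Coh)$ agrees with $\QCoh$. The standard properties of local cohomology therefore hold in $A(F)$: the Mayer--Vietoris triangle, the identities $e_\Lambda\otimes e_{\Lambda'}\simeq e_{\Lambda\cap\Lambda'}$ and $f^*e_\Lambda\simeq e_{f^{-1}\Lambda}$, and $e_\Lambda\otimes\cK\simeq\cK$ for coherent $\cK$ supported on $\Lambda$. Proposition \ref{prop:action} gives
\begin{equation}\label{eq:gamma}
\Gamma_\Lambda\Gamma_{\Lambda'}\simeq\Gamma_{\Lambda\cap\Lambda'},\qquad
f^!\Gamma_\Lambda\simeq\Gamma_{f^{-1}\Lambda}f^!,\qquad
\Gamma_\Lambda f_*\simeq f_*\Gamma_{f^{-1}\Lambda}.
\end{equation}

Let $D(F,\Lambda)\subseteq D(F)$ be the image of $\Gamma_\Lambda$. Its inclusion has right adjoint $\Gamma_\Lambda$. It is generated by the compact objects $\cK\star\cF$, with $\cK$ and $\cF$ coherent and $\cK$ supported on $\Lambda$.

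\sssec\label{sssec:ss}
Suppose that $G'=1$. Over an affine open of $F$, an object lies in $D(F,\Lambda)$ exactly when the homogeneous equations of $\Lambda$ act on it locally nilpotently. This is the definition of singular support, so
\[
D(F,\Lambda)=\IndCoh_\Lambda(Z\times F)\qquad\text{for }\Lambda\subseteq\Sing(Z)\times F.
\]
We use the following standard facts; see \cite{AG1} and, over a regular base, \cite[Section VIII.2]{FS} and \cite[Section 9]{Zh}. Singular support lies in $\Sing(Z)$ and is independent of the presentation. The projectors $\Gamma_\Lambda$ commute with smooth pullback. The zero section corresponds to $\QCoh(Z)$. For coherent $\cF$, the module $\Ext_Z(\cF,\cF)$ is finitely generated over $\Sym V$. On stacks, singular support conditions are imposed smooth-locally.

\subsection{Crystals}

\sssec
A \emph{pair} is a datum $X=(F,\Lambda)$ as above. We write $|X|$ for $\Lambda$ with its reduced structure. A morphism $f\colon X'\to X$ is an equivariant map $F'\to F$ that carries $\Lambda'$ into $\Lambda$. It induces an adjunction
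\[
f_*\colon D(X')\rightleftarrows D(X)\colon f^\dagger,\qquad f^\dagger=\Gamma_{\Lambda'}f^!.
\]
Pairs have finite products and finite disjoint unions.

If one of two morphisms $X_1\to X\leftarrow X_2$ is smooth on the $F$'s, their fiber product exists. It is $F_1\times_FF_2$ with the intersection of the preimages of $\Lambda_1$ and $\Lambda_2$. By \eqref{eq:gamma}, base change between $(-)_*$ and $(-)^\dagger$ holds in such a square.

\sssec
Let $X^{(n)}$ be the pair formed by $F^{n+1}$ and the diagonal copy of $\Lambda$. These pairs form a simplicial object. The category of \emph{crystals} on $X$ is
\[
\Cr(X)=\Tot D(X^{(\bullet)}).
\]
It is also the colimit of the $D(X^{(n)})$ under pushforward. A morphism of pairs again induces an adjunction $f_*\dashv f^\dagger$.

Base change verifies the Beck--Chevalley condition of \cite[Theorem 4.7.5.2]{HA}. Hence the continuous conservative functor $\oblv\colon\Cr(X)\to D(X)$ has a left adjoint $\ind$, and
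\begin{equation}\label{eq:monad}
\oblv\circ\ind\simeq\pr_{2*}\pr_1^\dagger,\qquad\pr_1,\pr_2\colon X^{(1)}\to X.
\end{equation}
The image of $\ind$ generates $\Cr(X)$, and $f_*\circ\ind\simeq\ind\circ f_*$.

\section{Gluing over a fan}\label{sec:glue}

\subsection{Attracting sets}\label{ssec:fans}

\sssec
Let $S$ be an affine $G$-scheme whose ring of functions has a $G$-stable non-negative grading. Let $S_0\subseteq S$ be the zero section, and $\pi\colon S\to S_0$ the projection. Choose finitely many generators $f_i$ of $\cO(S)$, homogeneous of degree $m_i$, such that $f_i(t\xi)=\chi_i(t)f_i(\xi)$ for characters $\chi_i$ of $\mathsf T$.

For $\lambda\in\fa:=X_*(\mathsf T)\otimes\mathbb R$, define the closed subset $\Lambda_\lambda\subseteq S$ by
\begin{equation}\label{eq:signs}
\xi\in\Lambda_\lambda\iff\text{for all $i$ with $f_i(\xi)\ne0$:}\quad
\begin{cases}\langle\lambda,\chi_i\rangle\ge0&\text{if }m_i=0,\\ \langle\lambda,\chi_i\rangle>0&\text{if }m_i>0.\end{cases}
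\end{equation}
For a cocharacter $\lambda$, this says that $\lim_{t\to0}\lambda(t)\xi$ exists and lies in $S_0$. Thus $\Lambda_\lambda$ is stable under $P_\lambda$, which is the analogous subset of $G$ for the conjugation action and the trivial grading.

\sssec
A \emph{fan adapted to $S$} is a finite set $\Sigma$ of disjoint, relatively open, rational polyhedral cones in $\fa$ such that:
\begin{itemize}
\item each cone lies in one open face of the dominant chamber, and its closure is a union of members of $\Sigma$;
\item for a dominant cocharacter $\lambda$, the set $\Lambda_\lambda$ depends only on the cone containing $\lambda$, and is empty if there is no such cone.
\end{itemize}
The dominant faces of the arrangement defined by the roots and the $\chi_i$ form an adapted fan. We write $\Lambda_c$, $P_c$ and $F_c=G/P_c$ for $c\in\Sigma$.

Let $\mathsf W$ be the Weyl group. Any two cones of $\mathsf W\Sigma$ are equal or disjoint. The signs of finitely many rational linear forms at a real point are also attained at a rational point. Hence, for real $\lambda$ as well, $\Lambda_\lambda=w\Lambda_c$ when $\lambda\in wc$, and $\Lambda_\lambda=\emptyset$ when $\lambda$ lies in no cone of $\mathsf W\Sigma$.

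\begin{lem}\label{lem:cones}
For $c\le e\le d$ in $\Sigma$ we have
\[
S_0\cap\Lambda_d\subseteq\Lambda_c,\qquad\Lambda_c\cap\Lambda_d\subseteq\Lambda_e,\qquad\Lambda_c\cap\Lambda_d=\Lambda_c\cap\pi^{-1}(S_0\cap\Lambda_d).
\]
\end{lem}

\begin{proof}
A linear form that is $\ge0$ on $d$ is $\ge0$ on $c$ and on $e$. If it is moreover $>0$ on $c$, then it is $>0$ on $e$. This proves the two inclusions.

In the equality, only $\supseteq$ needs proof. Take $\xi$ in the right-hand side, $\lambda\in c$ and $\mu\in d$. Then $\lambda+\varepsilon\mu$ lies in $d$, and it satisfies \eqref{eq:signs} for small $\varepsilon>0$.
\end{proof}

\sssec
Let $\Tw(\Sigma)$ be the poset of symbols $[c\le d]$, with an arrow $[c\le d]\to[c'\le d']$ when $c\le c'\le d'\le d$. By the lemma, the closed subsets
\[
\widetilde\Lambda_{c,d}=\{(\xi,gP_d):g^{-1}\xi\in\Lambda_c\cap\Lambda_d\}\subseteq S\times F_d
\]
depend covariantly on $[c\le d]$. The union of their images in $S$ is the closed subset $\cN(S)=\bigcup_\lambda G\cdot\Lambda_\lambda$.

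\sssec\label{sssec:kempf}
We shall use Kempf's theorem \cite[Theorems 1.4 and 3.4, Corollary 3.5]{Ke}, which holds in all characteristics. A geometric point $\xi$ lies in $\cN(S)$ if and only if its orbit closure meets $S_0$. In that case, an invariant norm on cocharacters singles out a nonempty set of \emph{optimal} cocharacters driving $\xi$ into $S_0$. They all have the same parabolic and are conjugate under it, and this parabolic contains the reduced stabilizer of $\xi$. For $\xi\in S_0$ we take the trivial cocharacter.

\subsection{The glued category and the main theorem}

\sssec
Let $Y=Z/G$ be a quasi-smooth GIT stack. Pulling back affine opens along the invariant affine morphism covers $Z$ by finitely many $G$-stable affine opens $Z_i$. A point lies in $Z_i$ if and only if its limit under a cocharacter does. Fix a fan $\Sigma$ adapted to all the $\Sing(Z_i)$. The sets above then glue to closed subsets $\Lambda_c,\cN\subseteq\Sing(Z)$ and $\widetilde\Lambda_{c,d}\subseteq\Sing(Z)\times F_d$.

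Choose a cocharacter $\lambda$ in each cone $c$. Let $Z_c$ be its derived attractor, the space of $\Gm$-equivariant maps $\mathbb A^1\to Z$, and put $Y_c=Z_c/P_c$. Note that $Z/P_d=(Z\times F_d)/G$.

\begin{prop}\label{prop:temp}
The attractor $Z_c$ is a quasi-smooth closed subscheme of $Z$. Let $c\le d$, and let $\cF\in\IndCoh(Z/P_d)$ be supported on $Y_d$. Then the $!$-restriction of $\cF$ to $Z_c/P_d$ is quasi-coherent if and only if $\cF$ has singular support in $\widetilde\Lambda_{c,d}$.
\end{prop}

\begin{proof}
We may take $Z$ affine and pull $\cF$ back to $Z$. Homogeneous generators embed $Z$ into a representation of $\Gm$, acting through $\lambda$. At a fixed point, lift a homogeneous basis of the conormal space to homogeneous equations. After inverting a function of weight zero, we obtain an equivariant presentation $Z=U\times_V\pt$, with $V$ a representation. Such opens cover the fixed locus, hence also the attractor.

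Attractors commute with fiber products, so $Z_c=U_c\times_{V_{\ge0}}\pt$ with $U_c$ smooth and closed in $U$. This proves the first assertion. Moreover, $\Lambda_c$ is the part of $\Sing(Z)$ over $Z_c$ on which the linear functions $v\in V_{\ge0}$ vanish.

Let $i\colon Z_c\to Z$ be the embedding. The functor $i_*$ intertwines the cohomology operators $v\in V_{\ge0}$ of the two presentations. So does its continuous right adjoint, and thus $(i^!\cF)[v^{-1}]\simeq i^!(\cF[v^{-1}])$. Now $i^!$ is conservative on sheaves supported on $Z_c$, and $Z_d\subseteq Z_c$ as sets. Therefore $i^!\cF$ is quasi-coherent if and only if all the $\cF[v^{-1}]$ vanish, that is, if and only if $\cF$ has singular support in $\Lambda_c$. We conclude by the equality in Lemma \ref{lem:cones}.
\end{proof}

\sssec
We define sheaves on the formal completion by descent:
\[
\IndCoh(Y^\wedge_{Y_d})=\Tot\IndCoh\big((Z\times F_d^{\bullet+1})/G\big)_{Y_d},
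\]
where the subscript imposes support on the diagonal copy of $Y_d$. Let
\[
I(c,d)=\IndCoh_0(Y^\wedge_{Y_d})^{c\text{-temp}}
\]
be the full subcategory of objects whose $!$-restriction to $Z_c/P_d$ is quasi-coherent. By Proposition \ref{prop:temp},
\begin{equation}\label{eq:pieces}
I(c,d)=\Tot\IndCoh_{\widetilde\Lambda_{c,d}}\big((Z\times F_d^{\bullet+1})/G\big).
\end{equation}
In particular, $I(c,d)$ does not depend on the chosen cocharacters. The functors $f^\dagger$ make \eqref{eq:pieces} a diagram on $\Tw(\Sigma)^{\rm op}$. Applied to the maps $F_d^{n+1}\to\pt$, they define the \emph{gluing functor} $\gamma$ from $\IndCoh(Y)$ to its limit.

\begin{thm}[Spectral gluing over any base]\label{thm:main}
The gluing functor restricts to an equivalence
\[
\gamma\colon\IndCoh_\cN(Y)\xrightarrow{\ \simeq\ }\lim_{[c\le d]\in\Tw(\Sigma)^{\rm op}}I(c,d).
\]
\end{thm}

\begin{rem}\label{rem:compare}
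Over a field of characteristic zero, these are the categories of \cite{Be}. Indeed, the completions of $(Z\times F_d^{\bullet+1})/G$ along $Y_d$ form the \v Cech nerve of the nil-isomorphism $(Z/P_d)^\wedge_{Y_d}\to Y^\wedge_{Y_d}$, and $\IndCoh$ has descent along it \cite[Chapter 3]{GR}. In \cite[Section 3.1]{Be}, tempered objects are characterized by being quasi-coherent on $(Y_c)^\wedge_{Y_d}$. This can be tested on $Z_c/P_d$, which is smooth over $Y_c$. The functors in both diagrams are pullbacks followed by right adjoints to inclusions.
\end{rem}

\subsection{Stacks of local systems}\label{ssec:LS}

\sssec\label{sssec:examples}
The following are quasi-smooth GIT stacks $Z/G$.
\begin{itemize}
\item[(dR)] De Rham local systems on a smooth complete curve in characteristic zero. Here $Z$ classifies local systems framed at a point. Its truncation is closed in the analogous scheme for some $\mathrm{GL}_n$, which has a good quotient by \cite{Si} and the Lefschetz principle.
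\item[(B)] Betti local systems on a closed oriented surface of genus $g$. Here $Z=G^{2g}\times_G\{1\}$ is the derived fiber of the product of commutators.
\item[(L)] $L$-parameters, for $k$ over $\mathbb Z_\ell$. The Weil group acts on the dual group $G$ through a finite quotient $\Phi$, preserving a pinning. By \cite[Sections VIII.1--2]{FS}, the stack of $L$-parameters is an increasing union of open and closed substacks $Z^1(W,G)/G$. Here $W$ surjects onto $\Phi$, and is an extension of $\langle\sigma,\tau\mid\sigma^{-1}\tau\sigma=\tau^q\rangle$ by a finite $p$-group $\Pi$. The affine scheme of cocycles $Z=Z^1(W,G)$ is a flat local complete intersection of relative dimension $\dim G$, and it agrees with its derived version.
\end{itemize}
Put $\Phi=1$ in the first two cases. In each case $\Sing(Z)\subseteq Z\times\fg^*$ consists of the pairs $(\varphi,a)$ with $a$ fixed by the monodromy; in case (L) the monodromy action is twisted by the cyclotomic character.

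\begin{proof}[Proof of Corollary \ref{cor:LS}]
Let $\lambda$ be a dominant cocharacter. If it fixes a cocycle, then it is conjugate to all its $\Phi$-translates, hence equal to them. So the attractor is empty unless $\lambda\in\fa^\Phi$.

For $\lambda\in\fa^\Phi$, the attractor is the derived scheme of framed $P_\lambda$-local systems, because attractors commute with mapping spaces. The set $\Lambda_\lambda$ is cut out over it by the condition $a\in(\fg^*)_{>0}=\mathfrak p_\lambda^\perp$. Hence the faces of the dominant chamber of $\fa^\Phi$ form an adapted fan. They correspond to the $\Phi$-stable standard parabolics, and $Y_c=\LS_{P_c}$.

It remains to compare $\cN$ with the usual nilpotent cone, where $a$ is required to lie in the null cone of $\fg^*$. Clearly $\cN$ is contained in the latter. Conversely, let $(\varphi,a)\in\Sing(Z)$ with $a$ in the null cone, and choose a $\mathsf W\rtimes\Phi$-invariant norm. After conjugation, $a$ has a dominant optimal cocharacter $\lambda$. The monodromy group, taken in the Tannakian sense in case (dR), fixes $a$ up to scalars. So it preserves the set of optimal cocharacters. It follows that $\lambda$ is $\Phi$-invariant and that $\varphi$ takes values in $P_\lambda$. Thus $(\varphi,a)\in\Lambda_\lambda$.

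Now apply Theorem \ref{thm:main}. In case (L), both sides are products over connected components. In case (dR), Remark \ref{rem:compare} shows that we recover \eqref{eq:beraldo}.
\end{proof}

\section{A microlocal reformulation}\label{sec:micro}

\subsection{Reduction to a zero locus}

\sssec\label{sssec:setting}
Fix a $G'$-presentation as in Section \ref{sec:zero}, and a graded affine $G$-scheme $S$ with an adapted fan $\Sigma$. Let $S'\subseteq V^*$ be a closed $H$-stable subscheme with an $H$-equivariant map $S'\to S$. Let $\cN'\subseteq S'$ be the preimage of $\cN(S)$. We obtain a diagram of pairs on $\Tw(\Sigma)$:
\[
X_{c,d}=\big(F_d,\ S'\times_S\widetilde\Lambda_{c,d}\big).
\]

\begin{thm}[Microlocal gluing]\label{thm:micro}
Assume that the geometric points of $S'$ have smooth stabilizers in $G'$. Then pullback is an equivalence
\[
D(\pt,\cN')\xrightarrow{\ \simeq\ }\lim_{[c\le d]\in\Tw(\Sigma)^{\rm op}}\Cr(X_{c,d}).
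\]
\end{thm}

The proof ends in Section \ref{ssec:end}. Let us first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The categories in \eqref{eq:pieces} and the functors $f^\dagger$ are compatible with smooth base change on $Y$. Since limits commute with limits, $\gamma$ is the limit of the analogous functors for the schemes $Z\times G^n\to Y$. By Zariski descent, it suffices to treat an open $Z^\circ\subseteq Z\times G^n$ that lies over some $Z_i$ and has a presentation with $G'=1$.

Take $S'=\Sing(Z^\circ)$ and $S=\Sing(Z_i)$. By Section \ref{sssec:ss}, the functor for $Z^\circ$ is the one in Theorem \ref{thm:micro}. The hypothesis on stabilizers holds because $G'$ is trivial.
\end{proof}

\subsection{Descent and excision}

For a pair $X$, with projection $p\colon X\to(\pt,V^*)$, let $D_X\subseteq D(\pt)$ be the subcategory generated by $p_*D(X)$.

\begin{prop}\label{prop:cech}
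Pullback to the powers of $X$ is an equivalence $D_X\to\Tot\Cr(X^{\bullet+1})$.
\end{prop}

\begin{proof}
The functor $p^\dagger\colon D_X\to D(X)$ is continuous. It is conservative because the image of its left adjoint generates. Base change holds for the projections in the \v Cech nerve of $p$. So \cite[Corollary 4.7.5.3]{HA} gives $D_X\simeq\Tot D(X^{\bullet+1})$.

There are morphisms $X\to X^{(n)}\to X$, and hence $D_{X^{(n)}}=D_X$. Applying the first paragraph to $X^{(n)}$ gives $D_X\simeq\Tot_mD((X^{(n)})^{m+1})$ for every $n$. Now take the limit over $n$, and use $(X^{(n)})^{m+1}=(X^{m+1})^{(n)}$.
\end{proof}

\begin{prop}\label{prop:generation}
Let $N\subseteq V^*$ be the image of $|X|$. Suppose that, for each geometric point $\xi$ of $N$, the scheme-theoretic stabilizer of $\xi$ in $G'$ fixes a point of $|X|$ over $\xi$. Then $D_X=D(\pt,N)$.
\end{prop}

\begin{proof}
The inclusion $D_X\subseteq D(\pt,N)$ follows from \eqref{eq:gamma}. For the converse, we claim that the coherent complexes on $V^*/G'$ supported on $N$ are generated by the $p_*\cG$, with $\cG$ a coherent sheaf on $|X|/G'$.

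By noetherian induction, it suffices to treat a coherent sheaf $\cE$ on an integral closed substack $\mathcal Z$ of $N/G'$, modulo complexes with smaller support. A dense open $\mathcal Z^\circ\subseteq\mathcal Z$ is a gerbe over an integral scheme $C$ \cite[Tag 06RC]{St}. Its geometric generic fiber is the classifying stack of a stabilizer, so it lifts to $|X|/G'$ by hypothesis. After shrinking $C$, this lift is defined on $\mathcal Z^\circ\times_CC'$ for some finite free $C'\to C$, of degree $r>0$ say. Hence $\cE^{\oplus r}$ is, over $\mathcal Z^\circ$, the direct image of a coherent sheaf on $p^{-1}(\mathcal Z^\circ)$. Extend that sheaf to a coherent sheaf $\cG$ on $p^{-1}(\mathcal Z)$. Then $p_*\cG$ and $\cE^{\oplus r}$ agree modulo smaller supports, which proves the claim.

Let $\rho$ denote the $\Gm$-torsors $(-)/G'\to(-)/H$. A coherent complex $\cK$ on $V^*/H$ supported on $N$ is a summand of $\rho_*\rho^*\cK$. Each $\rho_*\cG$ is a filtered union of coherent sheaves on $|X|/H$. By the claim, $\cK$ lies in the subcategory of $A(\pt)$ generated by the $p_*\cG'$, with $\cG'$ coherent on $|X|/H$. Finally, $p_*\cG'\star\cF\simeq p_*(\cG'\star p^*\cF)$ lies in $D_X$ for all $\cF$.
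\end{proof}

\begin{prop}[Excision]\label{prop:excision}
Let $f\colon X'=(F',\Lambda')\to X=(F,\Lambda)$ be a morphism of pairs. Let $\Lambda_0\subseteq\Lambda$ be closed and $H$-stable, with preimage $\Lambda_0'\subseteq\Lambda'$. Write $X_0=(F,\Lambda_0)$ and $X_0'=(F',\Lambda'_0)$. If $|X'|\to|X|$ is an isomorphism away from $\Lambda_0$, then
\[
\alpha\colon\Cr(X)\longrightarrow\Cr(X')\times_{\Cr(X_0')}\Cr(X_0)
\]
is an equivalence.
\end{prop}

\begin{proof}
On each of the pairs $X^{(n)}$ and $X'^{(n)}$, write $\Gamma_0$ for the projector attached to the preimage of $\Lambda_0$. By \eqref{eq:gamma}, it commutes with all pullbacks and pushforwards among these pairs. So it acts termwise on crystals, where it is the restriction to $X_0$ or $X'_0$. Call an object \emph{closed} if $\Gamma_0$ fixes it and \emph{open} if $\Gamma_0$ kills it. Every object is an extension of its open part by its closed part.

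By \eqref{eq:monad}, $\ind$ preserves closed objects and open objects. Closed (resp.\ open) crystals are therefore generated by objects induced from closed (resp.\ open) ones. It follows that $f_*$ on crystals also commutes with $\Gamma_0$.

\smallskip\noindent\emph{Step 1: $f_*$ is fully faithful on open crystals.}
Let $\cF\in D(X')$ be open. By \eqref{eq:monad} and base change, applying $\oblv$ to the unit $\ind\,\cF\to f^\dagger f_*\ind\,\cF$ gives the natural map
\[
\pr_{2*}\Gamma_{\Lambda'}\pr_1^!\cF\longrightarrow\pr_{2*}\Gamma_{\Lambda'\times_\Lambda\Lambda'}\pr_1^!\cF .
\]
Here both subsets lie in $V^*\times F'\times F'$, the first one diagonally. They agree away from $\pr_1^{-1}(\Lambda_0')$, and the projector of the latter kills $\pr_1^!\cF$. By Mayer--Vietoris the map is an isomorphism.

\smallskip\noindent\emph{Step 2: $f^\dagger$ is conservative on open crystals.}
It suffices to show this on $D(X)$. Let $\cF$ be open with $f^\dagger\cF=0$. Then $\cK\star\cF=0$ for coherent $\cK$ supported on $\Lambda_0$. By the projection formula, the same holds for $\cK=f_*\cG'$ with $\cG'$ coherent on $|X'|$. A coherent sheaf $\cG$ on $|X|$ maps to the direct image of its underived pullback to $|X'|$, with cone supported on $\Lambda_0$. So $\cG\star\cF=0$ for all such $\cG$, and $\cF=e_\Lambda\star\cF=0$.

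\smallskip\noindent\emph{Step 3.}
Thus $f_*$ and $f^\dagger$ are inverse equivalences on open crystals. The left adjoint $\alpha^L$ sends $(\cF',\cF_0)$ to the pushout of $f_*\cF'\leftarrow f_*\Gamma_0\cF'\to\cF_0$. The closed part of this pushout is $\cF_0$, and its open part is $f_*$ of the open part of $\cF'$. Hence the counit $\alpha^L\alpha\to\mathrm{id}$ is an isomorphism, and $\alpha^L$ is conservative.
\end{proof}

\subsection{A criterion at generic points}

\sssec
Let $\cP$ be the category of those reduced $H$-schemes over $V^*$ that are isomorphic to $|X|$ for some pair $X$. It has finite products and finite disjoint unions, and $X\mapsto|X|$ preserves them. Since $H$ is smooth with connected fibers, the irreducible components of an object of $\cP$ belong to $\cP$.

Consider a map $T'\to T$ in $\cP$ that is an isomorphism away from a reduced closed $H$-stable $T_0\subseteq T$. Let $T_0'$ be the reduced preimage of $T_0$. We call the resulting square a \emph{blow-up square}. A presheaf on $\cP$ is \emph{excisive} if it sends $\emptyset$ to a final object and blow-up squares to fiber squares.

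\begin{lem}\label{lem:extend}
There is an excisive presheaf of categories $\mathbf C$ on $\cP$ such that $\mathbf C(|X|)\simeq\Cr(X)$, naturally in $X$.
\end{lem}

\begin{proof}
Let $\mathbf C$ be the right Kan extension of $\Cr$. Thus $\mathbf C(T)$ is the limit of $\Cr(X)$ over the category $\mathcal J$ of pairs $X$ with a map $u\colon|X|\to T$.

Suppose that $T=|X_1|$. The product of $(X,u)$ and $X_1$ in $\mathcal J$ is $RX=(F\times F_1,\text{graph of }u)$. So $R$ is right adjoint to the forgetful functor $\mathcal J_{/X_1}\to\mathcal J$. Consequently $\Cr\circ R$ is the right Kan extension of the restriction of $\Cr$ to $\mathcal J_{/X_1}$, and its limit is $\Cr(X_1)$. On the other hand, $\Cr\simeq\Cr\circ R$, by Proposition \ref{prop:excision} with $\Lambda_0=\emptyset$. Hence $\mathbf C(|X_1|)\simeq\Cr(X_1)$.

Using graphs in the same way, every map in $\cP$ comes from a morphism of pairs. So $\mathbf C$ is excisive by Proposition \ref{prop:excision}.
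\end{proof}

\sssec
Let $T\in\cP$ be integral. The birational maps $T'\to T$ in $\cP$, with $T'$ integral, form a cofiltered poset. The \emph{stalk} at $T$ of a presheaf of spaces $\mathscr A$ is $\colim_{T'}\mathscr A(T')$. Stalks commute with colimits and with finite limits. By taking closures of graphs, one sees that the stalk of an object $T_1\in\cP$ is the set of equivariant rational maps $T\dashrightarrow T_1$ over $V^*$.

We extend $\mathbf C$ to presheaves of spaces by sending colimits to limits.

\begin{prop}\label{prop:stalks}
If a map $\mathscr A\to\mathscr B$ of presheaves of spaces is an equivalence on all stalks, then $\mathbf C(\mathscr B)\to\mathbf C(\mathscr A)$ is an equivalence.
\end{prop}

\begin{proof}
Each stalk sends $\emptyset$ to the empty set, and sends a blow-up square to a pushout of sets along an injection. So localization onto excisive presheaves changes neither the stalks nor the value of $\mathbf C$. We may therefore assume that $\mathscr A$ and $\mathscr B$ are excisive, and we show that $\mathscr A\simeq\mathscr B$.

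Passing to the fiber over a point of $\mathscr B(T)$, we must prove the following: if $\mathscr S$ is an excisive presheaf on $\cP_{/T}$ with contractible stalks, then $\mathscr S(T)$ is contractible. We use induction on $\dim T$, starting from $T=\emptyset$.

Each irreducible component of $T$ has a birational cover over which $\mathscr S$ has a section. Let $T'$ be the disjoint union of these covers. Excisive presheaves send disjoint unions to products, so $\mathscr S(T')\ne\emptyset$. The map $T'\to T$ fits in a blow-up square with $T_0$ and $T_0'$ nowhere dense. Both have dimension less than $\dim T$, so $\mathscr S(T_0)$ and $\mathscr S(T'_0)$ are contractible. Hence $\mathscr S(T)\simeq\mathscr S(T')$ is nonempty.

The presheaf of paths between two sections over $T$ satisfies the same hypotheses as $\mathscr S$. Iterating, we find that $\mathscr S(T)$ is contractible.
\end{proof}

\section{Convexity of glued Springer fibers}\label{sec:convex}

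We keep the setting of Section \ref{sssec:setting}. It remains to compute the stalks of $\colim|X_{c,d}|$.

\subsection{Destabilizing flags}

\sssec
Let $T\in\cP$ be integral. Let $\Spr(T)$ be the set of couples $(c,y)$, where $c\in\Sigma$ and $y\colon T\dashrightarrow|X_{c,c}|$ is an equivariant rational map over $V^*$. We regard $y$ as a rational map to $F_c$. We set $(c,y)\le(d,y')$ if $c\le d$ and $y$ is the image of $y'$ under $F_d\to F_c$.

\begin{thm}\label{thm:convex}
The nerve of $\Spr(T)$ is empty or contractible.
\end{thm}

\begin{lem}\label{lem:mccord}
Let $C\subseteq\fa$ be a nonempty convex union of cones of $\mathsf W\Sigma$. Then the poset of these cones has contractible nerve.
\end{lem}

\begin{proof}
Topologize this finite poset so that the upper sets are open. The map sending a point of $C$ to its cone is continuous. The preimage of the basic open set $\{d:d\ge c\}$ is star-shaped about any $x\in c$, because $(x,y]\subseteq d$ for $y\in d$. By McCord's criterion \cite[Theorem 6]{Mc}, a map to a finite poset with contractible preimages of the basic opens is a weak equivalence. Finally, $C$ is contractible, and a finite poset is weakly equivalent to its nerve.
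\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Assume that $\Spr(T)\ne\emptyset$. Then $T$ maps to $S'$. Let $K$ be the function field of $T$, and $\xi\in S(K)$ the image of the generic point.

\smallskip\noindent\emph{Step 1: apartments.}
For $g\in G(K)$ and $\lambda\in wc$, with $w\in\mathsf W$ and $c\in\Sigma$, put $[g,\lambda]=(c,gwP_c)$. We have $[g,\lambda]=[g',\lambda]$ if and only if $g^{-1}g'\in P_\lambda(K)$.

Let $K'$ be the function field of the integral scheme $H\times T$. The action and the projection give two embeddings $a,b\colon K\to K'$. Let $h\in G(K')$ be the image of the tautological point of $H$. Then $[g,\lambda]$ belongs to $\Spr(T)$ if and only if
\begin{equation}\label{eq:member}
g^{-1}\xi\in\Lambda_\lambda\qquad\text{and}\qquad a(g)^{-1}\,h\,b(g)\in P_\lambda(K').
\end{equation}
The second condition expresses equivariance.

Let $\Spr_g\subseteq\Spr(T)$ be the set of elements of the form $[g,\lambda]$. It is a lower set. As a poset, it is the set of cones of $\mathsf W\Sigma$ on which \eqref{eq:member} holds.

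\smallskip\noindent\emph{Step 2: a cover.}
Fix an element of $\Spr(T)$ and write it as $[g_0,\lambda_0]$ with $\lambda_0$ dominant. The Bruhat decomposition of $F_c(K)$ shows that every element of $\Spr(T)$ has the form $[g,\lambda]$ with $g\in g_0B(K)$. It also shows that the cone containing $\lambda$ is determined by the element. Since the $\Spr_g$ are lower sets, their nerves for $g\in g_0B(K)$ cover the nerve of $\Spr(T)$.

\smallskip\noindent\emph{Step 3: intersections.}
Let $g_1,\dots,g_n\in g_0B(K)$. By Step 2, $\Spr_{g_1}\cap\dots\cap\Spr_{g_n}$ is the poset of cones in
\[
C=\{\lambda\in\fa:\ \eqref{eq:member}\text{ holds for }g_1,\text{ and }g_1^{-1}g_i\in P_\lambda(K)\text{ for all }i\}.
\]
This set is a union of cones of $\mathsf W\Sigma$. By \eqref{eq:signs}, applied to $S$ and to $G$, each condition defining $C$ is a system of linear inequalities in $\lambda$. So $C$ is convex. It contains $\lambda_0$, because $[g_i,\lambda_0]=[g_0,\lambda_0]$ for all $i$.

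By Lemma \ref{lem:mccord}, all finite intersections in our cover are contractible. Hence so is the union.
\end{proof}

\subsection{Proof of Theorem \ref{thm:micro}}\label{ssec:end}

Let $X$ be the disjoint union of all the $X_{c,d}$. Consider the presheaves
\[
\mathscr A=\colim_{[c\le d]\in\Tw(\Sigma)}|X_{c,d}|,\qquad\mathscr B=\colim_{[m]\in\Delta^{\rm op}}|X^{m+1}|.
\]
The second is the image of $|X|$ in the final presheaf $V^*$. So $\mathscr A\to V^*$ factors through $\mathscr B$.

An element of the stalk of $|X_{c,d}|$ at $T$ is the same as a relation $(c,y)\le(d,y')$ in $\Spr(T)$. The stalk of $\mathscr A$ is therefore the nerve of the poset of twisted arrows of $\Spr(T)$, which is equivalent to the nerve of $\Spr(T)$. The stalk of $\mathscr B$ is empty if $\Spr(T)$ is empty, and a point otherwise. By Theorem \ref{thm:convex}, $\mathscr A\to\mathscr B$ is an equivalence on stalks. Propositions \ref{prop:cech} and \ref{prop:stalks} now show that the pullback functors
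\[
D_X\longrightarrow\mathbf C(\mathscr B)\longrightarrow\mathbf C(\mathscr A)=\lim\Cr(X_{c,d})
\]
are equivalences.

It remains to see that $D_X=D(\pt,\cN')$. The image of $|X|$ is $\cN'$. Let $\xi$ be a geometric point of $\cN'$. An optimal cocharacter for its image in $S$ determines a point of some $|X_{c,c}|$ over $\xi$. By Section \ref{sssec:kempf}, this point is fixed by the reduced stabilizer of $\xi$ in $G'$. By hypothesis, that is the whole stabilizer. So Proposition \ref{prop:generation} applies. \qed

\section{Gluing coherent sheaves}\label{sec:coh}

In this section $k$ is a field or a discrete valuation ring, and we use Theorem \ref{thm:micro} with $G'=G$.

\subsection{The statement}

\sssec
Let $(U,V,s)$ be a $G$-presentation of $Z$, and let $\Sigma$ be a fan adapted to $V^*$. It is then also adapted to $\Sing(Z)$. The attractor $U_c$ is smooth and closed in $U$, and the attractor of $V$ is a subbundle $V_c\subseteq V|_{U_c}$. As in Proposition \ref{prop:temp}, $Z_c$ is the zero locus of $s\colon U_c\to V_c$, and the subset $\Lambda_c$ of $V^*$ is $V_c^\perp$.

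For $c\le d$, consider the perfect complexes on $Z_c/P_d$ of the form
\begin{equation}\label{eq:gens}
\cE\otimes_{\cO_{U_c}}\cO_{Z_c},\qquad\cE\in\Perf(U_c/P_d)\text{ supported on }U_d.
\end{equation}
We regard them as sheaves on $Z/P_d$. Let $K(c,d)\subseteq I(c,d)$ be the small subcategory generated by their images under $\ind$, the left adjoint of evaluation at the zeroth term of \eqref{eq:pieces}. Note that this definition uses the presentation.

Let $M_c$ be the Levi quotient of $P_c$, and $Z^c$ the derived fixed locus of the chosen $\lambda\in c$. The \emph{Eisenstein series} functor is pull-push along $Z^c/M_c\xleftarrow{\,\mathfrak q\,}Y_c\to Y$.

\begin{thm}\label{thm:coh}
Assume the following.
\begin{itemize}
\item[(a)] For each residue field $\kappa$ of $\Spec k$, the reduced scheme of $\Sing(Z)_\kappa$ has an equivariant closed embedding into an affine $G_\kappa$-scheme $\Spec R$ of finite type with $H^{>0}(G_\kappa,R)=0$.
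\item[(b)] The geometric points of $V^*$ have smooth stabilizers in $G$.
\end{itemize}
Then pushforward is an equivalence
\[
\colim_{[c\le d]\in\Tw(\Sigma)}K(c,d)\xrightarrow{\ \simeq\ }\Coh_\cN(Y),
\]
where the colimit is taken in small idempotent-complete stable categories. Moreover, $\Coh_\cN(Y)$ is generated by the Eisenstein series of perfect complexes on the stacks $Z^c/M_c$.
\end{thm}

\subsection{Identifying the compact objects}

We take $S'=S=V^*$ in Section \ref{sssec:setting}, so that $\cN'=\cN(V^*)$ and $\cN=\cN'\cap\Sing(Z)$. We use two consequences of geometric reductivity over $k$ \cite{Se,Al}. On an affine $G$-scheme, invariant functions separate disjoint closed stable subsets. Also, two geometric points on which all invariants agree have intersecting orbit closures.

\begin{lem}\label{lem:nilp}
Under assumption {\rm(a)}, $D(\pt,\cN')=\Ind(\Coh_\cN(Y))$.
\end{lem}

\begin{proof}
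The compact generators of $D(\pt,\cN')$ lie in $\Coh_\cN(Y)$, as we see by forgetting equivariance. For the converse, note that $\cN'$ is the common zero locus of the homogeneous invariants of positive degree on $V^*$. Indeed, these vanish on $\cN'$. If they all vanish at $\xi$, then all invariants agree on $\xi$ and $\pi(\xi)$, so $\xi\in\cN'$ by Section \ref{sssec:kempf}. It thus suffices to prove that such an invariant $f$ acts nilpotently on each $\cF\in\Coh_\cN(Y)$. We know this after pullback to $Z$.

Suppose first that $k$ is a field. The $\Sym V$-module $E=\Ext_Z(\cF,\cF)$ is finitely generated and supported on $\Sing(Z)$. So it has a finite $G$-stable filtration by finitely generated $R$-modules. By Touz\'e and van der Kallen \cite[Theorem 1.5]{TvdK}, the cohomology of such a module is noetherian over $H^*(G,R)=R^G$. Hence $H^i(G,E)=0$ for all $i$ larger than some $i_0$. The spectral sequence $H^i(G,E^j)\Rightarrow\Ext^{i+j}_Y(\cF,\cF)$ therefore has at most $i_0+1$ nonzero columns. If $f^m$ kills $E$, then $f^{m(i_0+1)}$ kills the abutment.

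Now let $k$ be a discrete valuation ring with uniformizer $\varpi$. The case of the fraction field gives $\varpi^rf^n=0$ on $\cF$ for some $r,n\ge1$. The case of the residue field shows that $f$ is nilpotent on the cone $\cF/\varpi$, hence on $\cF/\varpi^r$. So some $f^m$ is divisible by $\varpi^r$ in $\Ext_Y(\cF,\cF)$, and $f^{m+n}=0$.
\end{proof}

\begin{lem}\label{lem:pieces}
The objects \eqref{eq:gens} generate $D(X_{c,d})$, and $\Cr(X_{c,d})\simeq\Ind(K(c,d))$.
\end{lem}

\begin{proof}
We work $P_d$-equivariantly on $U$. Put $Z'=Z\times_UU_c$. Since $s|_{U_c}$ lands in $V_c$, the algebra $L'=\bigwedge(V_c^\perp[1])$ is a dg subalgebra of $\cO_{Z'}$ with zero differential. We have $\cO_{Z'}\otimes_{L'}\cO_{U_c}=\cO_{Z_c}$.

Under Koszul duality over $U_c$, the sheaf $\cO_{V_c^\perp}$ corresponds to $\bigwedge(V_c^\vee[1])$, up to an invertible twist. Up to that twist, it acts on sheaves on $Z'$ by
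\begin{equation}\label{eq:tensoridentity}
\cF\longmapsto{\textstyle\bigwedge}(V_c^\vee[1])\otimes\cF\simeq\cO_{Z'}\otimes_{L'}\cF .
\end{equation}
The isomorphism is induced, from right to left, by the $L'$-linear map $x\mapsto1\otimes x$. It is unitriangular for any local splitting of $V^\vee\to V_c^\vee$.

Coherent complexes supported on $\Lambda_c\cap\Lambda_d=V_c^\perp|_{U_d}$ are generated by the twists of $\cE\otimes\cO_{V_c^\perp}$, with $\cE$ as in \eqref{eq:gens}. By the projection formulas for $U_c\to U$, the category $D(X_{c,d})$ is then generated by the direct images of the objects \eqref{eq:tensoridentity}, for coherent $\cF$ supported on $U_d$.

As an $L'$-module, such an $\cF$ is filtered by its cohomology sheaves, which are perfect on $U_c$. So \eqref{eq:tensoridentity} is an iterated extension of objects \eqref{eq:gens}. Conversely, $\cF=\cO_{Z'}\otimes_{L'}\cE$ is a retract of $\cO_{Z'}\otimes_{L'}\cF$, by the triangle identity for induction from $L'$. This proves the first assertion.

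It follows that $\Cr(X_{c,d})$ is compactly generated by the objects induced from \eqref{eq:gens}. The functors $\Ind(\Coh)\to\IndCoh$ commute with $f_*$, $f^!$ and $\Gamma_\Lambda$. They give a functor $\Cr(X_{c,d})\to I(c,d)$ compatible with $\ind$ and with pushforward. For $\cF,\cF'$ of the form \eqref{eq:gens}, formula \eqref{eq:monad} gives, in both categories,
\[
\Hom(\ind\,\cF,\ind\,\cF')=\Hom(\cF,\pr_{2*}\Gamma_\Delta\pr_1^!\cF').
\]
Here $\Gamma_\Delta$ is ordinary local cohomology along the diagonal of $F_d\times F_d$, because $\cF'$ already satisfies the support condition. The target is bounded below, so both mapping spaces are computed in $\QCoh(Z/P_d)$. The functor is thus fully faithful on compact objects, with image $K(c,d)$.
\end{proof}

The next lemma is a standard weight argument for attractors.

\begin{lem}\label{lem:levi}
The category $\Perf(Y_c)$ is generated by $\mathfrak q^*\Perf(Z^c/M_c)$.
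\end{lem}

\begin{proof}
Grade everything by $\lambda$. The functions on $Z_c$ have weights $\le0$, with weight zero part $\cO(Z^c)$. The functions on the unipotent radical of $P_c$ have weights $\le0$, with weight zero part $k$.

Let $\cF\ne0$ be perfect. Its restriction to $Z^c$ has finitely many weights, and is nonzero by the graded Nakayama lemma. Let $w$ be the largest of these weights. Then $w$ is also the largest weight of $\cF$, and $(\mathfrak q_*\cF)_w=\cF_w=(\cF|_{Z^c})_w$ is perfect on $Z^c/M_c$. The cone of the counit $\mathfrak q^*\cF_w\to\cF$ has one weight fewer on $Z^c$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
By (b), Theorem \ref{thm:micro} applies. Passing to left adjoints gives $\colim\Cr(X_{c,d})\simeq D(\pt,\cN')$. The functors in this colimit have continuous right adjoints, so they preserve compact objects. Lemmas \ref{lem:nilp} and \ref{lem:pieces} now give the equivalence.

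Each $[c\le d]$ maps to $[c\le c]$. So $\Coh_\cN(Y)$ is generated by direct images of perfect complexes on the $Y_c$. The direct image of any perfect complex on $Y_c$ has nilpotent singular support, since the operators $V_{\ge0}$ in the proof of Proposition \ref{prop:temp} act nilpotently on the complex. The last assertion then follows from Lemma \ref{lem:levi}.
\end{proof}

\subsection{The case of local systems}

\sssec\label{sssec:adm}
In cases (B) and (L), call $\ell$ \emph{admissible} if:
\begin{enumerate}
\item there is a closed embedding $\iota\colon G\rtimes\Phi\to\mathrm{GL}_N$ over $\mathbb Z_\ell$ whose trace form is a perfect pairing on $\fg$;
\item the $G$-module $\Sym(\fg_{\mathbb F_\ell})$ has a good filtration;
\item $\ell$ does not divide the order of $\pi_1(G)_{\rm tors}$.
\end{enumerate}
For $G=\mathrm{GL}_n$ and $\Phi=1$ these hold for all $\ell$: use the standard representation for (1) and the Cauchy filtration \cite{ABW} for (2).

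In general they hold for almost all $\ell$. For (1), a faithful representation over $\mathbb Z$ has nondegenerate trace form over $\mathbb Q$. For (2), Andersen and Jantzen \cite[4.4]{AJ} show that $\Sym(\fg^*)$ has a good filtration when $G$ is semisimple and simply connected and $\ell$ is good. For large $\ell$, the general case reduces to that one.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We construct a $G$-presentation and check the hypotheses of Theorem \ref{thm:coh}.

\smallskip\noindent\emph{Step 1: the presentation.}
By (1), $\mathfrak{gl}_N=\fg\oplus\fg^\perp$. Projecting $\iota(g)-1$ to $\fg$ defines a $G\rtimes\Phi$-equivariant map $\log\colon G\to\fg$. It is \'etale along the identity, so the identity is open and closed in $\log^{-1}(0)$.

In case (B), take $U=G^{2g}$ and $V=\fg$, and let $s$ be the logarithm of the product of commutators. Then $Z$ is open and closed in the derived zero locus.

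In case (L), let $\widetilde W$ be the fiber product, over $W/\Pi$, of $W$ and the free group on $\sigma,\tau$. The kernel of $\widetilde W\to W$ is normally generated by $r=(1,\sigma^{-1}\tau\sigma\tau^{-q})$, which commutes with $\Pi$. Put $U=Z^1(\widetilde W,G)$. As $p$ is invertible in $k$, the cohomology of $\widetilde W$ is that of a free group of rank two with coefficients in the $\Pi$-invariants. So $U$ is smooth, of relative dimension $\dim G+\on{rk}V$, where $V=\fg^\Pi$ is the summand of $\fg\otimes\cO_U$ fixed by $\Pi$ through the universal cocycle $\varphi$. Let $s=\log\varphi(r)$, a section of $V$. Then $Z$ is open and closed in the classical zero locus. It has the expected relative dimension $\dim G$, so it is open and closed in the derived zero locus too.

In both cases we remove the other components by inverting an invariant function on $U$. There is an equivariant closed embedding $V^*\subseteq U\times\fg^*$. The argument of Section \ref{ssec:LS} shows that the fan of $\Phi$-stable parabolics is adapted to $V^*$.

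\smallskip\noindent\emph{Step 2: hypothesis {\rm(a)}.}
Only $\kappa$ of characteristic $\ell$ matters. In case (B), $\cO(G^{2g})_\kappa$ has a good filtration. In case (L), so does $\cO(Z)_\kappa$, by (3) and \cite[Section VIII.5]{FS}. Let $R$ be the tensor product of this algebra with $\Sym(\fg_\kappa)$. Good filtrations are preserved by tensor products and imply the vanishing of higher cohomology \cite[Chapter II.4]{Ja}. So $H^{>0}(G_\kappa,R)=0$ by (2).

\smallskip\noindent\emph{Step 3: hypothesis {\rm(b)}.}
We use Richardson's tangent space argument \cite{Ri}. A geometric point of $V^*$ is a tuple $x=(g_1,\dots,g_n,a)\in(G\rtimes\Phi)^n\times\fg$. Its stabilizer in $\mathrm{GL}_N$ is open in a linear space, hence smooth. So the tangent space to its $\mathrm{GL}_N$-orbit is the image of
\[
\mathfrak{gl}_N\to\mathfrak{gl}_N^{\,n+1},\qquad v\mapsto\big((\on{Ad}(g_i^{-1})v-v)_i,\ [v,a]\big).
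\]
This map respects the decomposition $\fg\oplus\fg^\perp$. The tangent space to the $G$-orbit lies in its image and in $\fg^{n+1}$, hence in the image of $\fg$. The orbit map of $G$ is therefore separable, and the stabilizer is smooth.
\end{proof}

\begin{rem}
In case (L), condition (3) passes to Levi subgroups. By \cite[Section VIII.5]{FS}, it implies that $\Perf(\LS_M)$ is generated by representations of $M$. By Lemma \ref{lem:levi}, $K(c,c)$ is then generated by the objects induced from all of $\Perf(\LS_{P_c})$. In particular, the term $[G\subseteq G]$ is $\Perf(\LS_G)$.
\end{rem}

\subsection{A counterexample}

Let $k$ be an algebraically closed field of characteristic $\ell>0$. Let $G=\mathrm{SL}_2$, let $V$ be the Frobenius twist of the standard representation, and put $Z=\pt\times_V\pt$. Then $\cN=\Sing(Z)=V^*$. The two faces of the dominant chamber form an adapted fan. The corresponding stacks are $Y$ and $Y_B=(\pt\times_{V_+}\pt)/B$, where $V_+$ is the $B$-stable line.

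\begin{prop}\label{prop:counter}
The skyscraper sheaf $\delta\in\Coh_\cN(Y)$ is not in the small subcategory generated by $\Perf(Y)$ and the direct images of $\Perf(Y_B)$. So both conclusions of Theorem \ref{thm:coh} fail for $Y$, although Theorem \ref{thm:main} holds for it.
\end{prop}

\begin{proof}
Let $\alpha_\ell\subseteq G$ be the Frobenius kernel of a root subgroup; it acts trivially on $Z$. For $\cF\in\Coh(Y)$, put $b_n(\cF)=\dim\Ext^n_{Z/\alpha_\ell}(\delta,\cF)$. The condition $b_n=O(n)$ is stable under shifts, cones and retracts. It fails for $\delta$, because
\[
\Ext_{Z/\alpha_\ell}(\delta,\delta)=H^*(\alpha_\ell,k)\otimes\Sym(V[-2])
\]
gives $b_n(\delta)=\sum_{2j\le n}(j+1)$. It holds for perfect $\cF$, because then $\Ext_Z(\delta,\cF)$ is finite-dimensional.

Now let $\cF=p_*\cE$, with $p\colon Y_B\to Y$ and $\cE$ perfect. The fiber product $Z\times_YY_B$ is the derived self-intersection of the zero section of the line subbundle $\cO(-\ell)\subseteq V\otimes\cO$ on $\mathbb P^1$. The cohomology sheaves of $p^*\delta$ are $\cO(-\ell j)$ in degree $-2j$, for $j\ge0$. Hence $\Hom_Z(\delta,\cF)$ has a convergent equivariant filtration with graded pieces
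\[
R\Gamma\big(\mathbb P^1,\cG(\ell j)\big)[-2j],\qquad j\ge0,
\]
where $\cG$ is the $!$-restriction of $\cE$ to $\mathbb P^1$. As $\cE$ is perfect and exterior algebras are self-dual, $\cG$ is bounded coherent. Being $G$-equivariant, it is a finite extension of shifts of line bundles $\cO(m)$.

For $m\ge0$, the group $\alpha_\ell$ acts on $H^0(\mathbb P^1,\cO(m))$ through the operator $y\partial_x$ on binary forms of degree $m$. All Jordan blocks of this operator, except at most one, have size $\ell$. So the cohomology of $\alpha_\ell$ with these coefficients has dimension at most $m+1$ in degree zero, and at most $1$ in each positive degree. Only finitely many line bundles of negative degree occur, and they contribute $O(1)$. Summing over $j$ gives $b_n(\cF)=O(n)$.
\end{proof}

\begin{thebibliography}{TvdK}

\bibitem[ABW]{ABW} K. Akin, D. Buchsbaum, J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. 44 (1982).

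\bibitem[Al]{Al} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).

\bibitem[AJ]{AJ} H. H. Andersen, J. C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. 269 (1984).

\bibitem[AG1]{AG1} D. Arinkin, D. Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015).

\bibitem[AG2]{AG2} D. Arinkin, D. Gaitsgory, \emph{The category of singularities as a crystal and global Springer fibers}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Be]{Be} D. Beraldo, \emph{The spectral gluing theorem revisited}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), Article 9.

\bibitem[BMK]{BMK} A. Bertoloni Meli, T. Koshikawa, \emph{Cuspidal sheaves on the stack of $L$-parameters}, arXiv:2611.00220.

\bibitem[BPT]{BPT} C. Bu, T. P\u adurariu, Y. Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

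\bibitem[FS]{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459 (2024 version).

\bibitem[GR]{GR} D. Gaitsgory, N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume II}, Amer. Math. Soc., 2017.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mc]{Mc} M. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966).

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. 86 (1967).

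\bibitem[Se]{Se} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).

\bibitem[Si]{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES 79, 80 (1994).

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TvdK]{TvdK} A. Touz\'e, W. van der Kallen, \emph{Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. 151 (2010).

\bibitem[Vo]{Vo} V. Voevodsky, \emph{Homotopy theory of simplicial sheaves in completely decomposable topologies}, J. Pure Appl. Algebra 214 (2010).

\bibitem[Zh]{Zh} X. Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
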